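\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\subjclass[2020]{Primary: 37C45. Secondary: 28A80, 37D35, 11K55.}
\keywords{multiple ergodic averages, Hausdorff dimension, variational principle, multiplicatively independent bases}

\begin{document}

\begin{abstract}
In this paper, we study the level sets of the double ergodic averages $\frac1n\sum_{k<n}\Psi(p^kx,q^kx)$, where $p<q$ are multiplicatively independent. Their multifractal analysis was proposed by Fan. We prove that the Hausdorff dimension of a level set is one less than the largest dimension of a $(\times p,\times q)$-invariant measure with the prescribed integral, provided that an explicit pressure inequality holds. This covers all levels near the mean for every H\"older observable, and the entire spectrum for a class of observables. At the remaining levels we prove the lower bound and a weaker upper bound. The diagonal may be replaced by any oblique line, and for almost every slope the formula holds for all continuous observables and all levels. Examples include Fan's exponential averages for the doubling and tripling maps.
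\end{abstract}

\title{On the multifractal spectrum of doubling and tripling averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}\label{sec intro}
This paper concerns the Hausdorff dimension of level sets of ergodic averages formed with two commuting expanding maps of the circle.

\subsection{Motivation}
For one map with the specification property, the topological entropy of a level set of Birkhoff averages is the supremum of the entropies of the invariant measures with the prescribed integral \cite{TV}. Fan, Liao and Ma \cite{FLM} began the corresponding study of multiple ergodic averages. For powers of one shift and observables depending on the first coordinates, the spectrum was computed in \cite{PS,FSW}. These computations split the digits into independent geometric progressions.

No such splitting is available for the doubling and tripling maps. In \cite[Section 6.7]{Fan}, Fan asked for the multifractal analysis of
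\begin{equation}\label{eq fan}
 \frac1n\sum_{k=0}^{n-1}\Psi(2^kx,3^kx),\qquad \Psi(x,y)=e^{2\pi i(jx+ly)},\quad j,l\in\Z,
\end{equation}
and noted that nothing rigorous was known about it.

A level set of \eqref{eq fan} is the intersection of the diagonal of $\T^2$ with a level set of ordinary Birkhoff averages for $(x,y)\mapsto(2x,3y)$. The dimension of the planar set is known \cite{BM,BF}. One expects a line to lower it by one, and the difficulty is to prove this for a given line. Furstenberg's slicing conjecture \cite{Fu}, proved by Shmerkin \cite{Sh} and Wu \cite{Wu}, gives such an upper bound for products of closed invariant sets. Upper bounds for slices of self-affine carpets were obtained in \cite{Al,AW}. Our planar sets are dense and are not products, and we also need lower bounds for their slices.

\subsection{Settings of the system}
Fix integers $2\le p<q$ such that $\rho=\log p/\log q$ is irrational. Write $[p]=\{0,\dots,p-1\}$. Let $\sigma$ be the shift on $\Sigma=([p]\times[q])^{\mathbb N}$, let $\mathcal M$ be the set of its invariant probability measures, and let $\lambda$ be the uniform Bernoulli measure.

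Consider a line $y=ux+z$ with $u\ne0$. For $x\in[0,1)$ put $\mathbf d(x)=((x_i,y_i))_{i\ge1}\in\Sigma$, where $x_i$ are the base $p$ digits of $x$ and $y_i$ are the base $q$ digits of the fractional part $\{ux+z\}$. For a continuous $\Phi:\Sigma\to\R^d$, write $S_n\Phi=\sum_{k<n}\Phi\circ\sigma^k$ and
\[
 E_{u,z}(\alpha)=\Big\{x\in(0,1):\ \lim_{n\to\infty}\frac1nS_n\Phi(\mathbf d(x))=\alpha\Big\}.
\]
A continuous function $\Psi$ on $\T^2$ lifts to such a $\Phi$, and then
\[
 \Phi(\sigma^k\mathbf d(x))=\Psi\big(p^kx,q^k(ux+z)\big).
\]
Thus \eqref{eq fan} corresponds to $u=1$, $z=0$. The set $E_{u,z}(\alpha)$ is empty unless $\alpha$ belongs to the compact convex set $L_\Phi=\{\int\Phi\,d\mu:\mu\in\mathcal M\}$.

\subsection{Dimension of measures and pressure functions}
For $\mu\in\mathcal M$, let $\mu_1$ be its marginal on $[p]^{\mathbb N}$, and put
\[
 a(\mu)=\frac{h(\mu_1)}{\log p},\qquad b(\mu)=\frac{h(\mu)-h(\mu_1)}{\log q}.
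\]
Both numbers lie in $[0,1]$. For ergodic $\mu$, their sum is the dimension of the corresponding measure on $\T^2$ \cite{KP}. Define
\[
 D(\alpha)=\max\Big\{a(\mu)+b(\mu):\ \mu\in\mathcal M,\ \int\Phi\,d\mu=\alpha\Big\},\qquad \alpha\in L_\Phi.
\]
For a continuous $\varphi:\Sigma\to\R$ and $i,j\in\{0,1\}$, let
\[
 P_{ij}(\varphi)=\sup_{\mu\in\mathcal M}\Big\{i\,a(\mu)+j\,b(\mu)+\int\varphi\,d\mu\Big\},
\]
and set
\begin{equation}\label{eq Q}
 P=P_{11},\qquad Q=\max\Big\{P_{11},\ 1+P_{00},\ \frac{1+P_{10}+P_{01}}2\Big\}.
\end{equation}
Since $p<q$, the function $a+b$ is a positive combination of $h(\mu_1)$ and $h(\mu)$, so it is affine and upper semicontinuous. Hence $D$ is concave and upper semicontinuous, and convex duality gives
\begin{equation}\label{eq legendre}
 D(\alpha)=\inf_{t\in\R^d}\{P(t\cdot\Phi)-t\cdot\alpha\}.
\end{equation}
The right side is $-\infty$ outside $L_\Phi$.

\subsection{Main results}
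The first theorem holds on every oblique line and at every level.

\begin{theorem}\label{thm bounds}
For all $u\ne0$, $z\in\R$, all continuous $\Phi$ and all $\alpha\in L_\Phi$,
\[
 D(\alpha)-1\ \le\ \dim_HE_{u,z}(\alpha)\ \le\ \inf_{t\in\R^d}\{Q(t\cdot\Phi)-t\cdot\alpha\}-1.
\]
\end{theorem}

When the two bounds meet, we obtain a variational principle.

\begin{theorem}\label{thm vp}
The formula
\begin{equation}\label{eq vp}
 \dim_HE_{u,z}(\alpha)=\max\Big\{a(\mu)+b(\mu):\ \mu\in\mathcal M,\ \int\Phi\,d\mu=\alpha\Big\}-1
\end{equation}
holds for all $u\ne0$ and $z\in\R$ in each of the following cases:
\begin{enumerate}
\item[(a)] the infimum in \eqref{eq legendre} is attained at some $t$ with $Q(t\cdot\Phi)=P(t\cdot\Phi)$;
\item[(b)] $\Phi$ is H\"older continuous and $\alpha\in L_\Phi$ is sufficiently close to $\int\Phi\,d\lambda$;
\item[(c)] $D\ge3/2$ on $L_\Phi$, and $\alpha\in L_\Phi$ is arbitrary.
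\end{enumerate}
\end{theorem}

For typical slopes there is no restriction on the level.

\begin{theorem}\label{thm ae}
Fix $z\in\R$. For Lebesgue almost every $u$, the following holds simultaneously for all continuous $\Phi$ and all $\alpha\in L_\Phi$. If $D(\alpha)\ge1$, then \eqref{eq vp} holds. If $D(\alpha)<1$, then $E_{u,z}(\alpha)=\emptyset$.
\end{theorem}

For the averages \eqref{eq fan}, we obtain an explicit range of levels.

\begin{corollary}\label{cor fan}
Let $\Psi(x,y)=e^{2\pi i(jx+ly)}$ with $j,l\in\Z$ and $l\ne0$. For $(p,q)=(2,3)$, formula \eqref{eq vp} holds on the diagonal for all $\alpha\in\mathbb C$ with $|\alpha|\le0.3$. In particular,
\[
 \dim_H\Big\{x:\ \frac1n\sum_{k<n}e^{2\pi i(j2^k+l3^k)x}\to\alpha\Big\}=1-\frac{|\alpha|^2}{\log3}+O(|\alpha|^3)\quad\text{as }\alpha\to0.
\]
For every $R<1$, formula \eqref{eq vp} holds for all $|\alpha|\le R$ once $q$ is large enough in terms of $R$.
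\end{corollary}

\begin{remark}
We do not settle Fan's problem at every level. On a prescribed line, such as the diagonal, we do not determine the dimension when the two bounds in Theorem \ref{thm bounds} differ. The gap comes from long ranges of scales on which the digits in the two bases have total dimension less than one. We show that the number of surviving intervals does not grow exponentially along such a range, but not that it decays.
\end{remark}

Both bounds in Theorem \ref{thm bounds} rest on Proposition \ref{prop uniform}, a slicing estimate for arbitrary sequences of weights. Its proof uses Furstenberg's observation that two points of a slice reveal its slope \cite{Fu}, together with the zero entropy of the rotation which moves the slopes, as in Wu \cite{Wu} and Austin \cite{Au}. The weights need not be products, and this lets us deduce from the upper estimate a gluing property valid on every line, Proposition \ref{prop gluing}. We pass from gluing to a Moran subset of the level set by the scheme of \cite{TV}; see \cite{LL} for its fiberwise form over a uniquely ergodic base.

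Section \ref{sec examples} treats two examples and proves Corollary \ref{cor fan}. Section \ref{sec prelim} fixes notation and states four lemmas. The theorems are proved in Section \ref{sec proofs}, and the lemmas in Section \ref{sec lemmas}.

\section{Examples}\label{sec examples}

\subsection{Exponential averages}
Let $\Phi$ be the lift of the function $\Psi$ in Corollary \ref{cor fan}. For $t\in\mathbb C=\R^2$, put $\varphi=t\cdot\Phi$ and $\tau=|t|\log q$. Let $M_-(\tau)$ and $M_+(\tau)$ be the minimum and the maximum over $\theta$ of
\[
 \frac1q\sum_{k=0}^{q-1}e^{\tau\cos(\theta+2\pi k/q)}.
\]
The map $y\mapsto ly$ preserves Lebesgue measure on $\T$. Integrating out one digit at a time, we get, for arbitrary phases $\theta_k$,
\[
 M_-^m\le\int_0^1\exp\Big(\tau\sum_{k<m}\cos(2\pi lq^ky+\theta_k)\Big)dy\le M_+^m.
\]
In the notation of (E3) in Section \ref{sec entropy}, the sum $\sum_\eta q^{F_m(\xi,\eta)}$ therefore lies between $(qM_-)^m$ and $(qM_+)^m$ up to a factor $e^{o(m)}$, uniformly in $\xi$. Apply (E3), taking $\xi$ uniform and the conditional law of $\eta$ proportional to $q^{F_m(\xi,\eta)}$ for the lower bound. This gives
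\begin{equation}\label{eq Mpm}
 2+\log_qM_-\le P(\varphi)\le1+P_{01}(\varphi)\le2+\log_qM_+.
\end{equation}
Also $P_{00}(\varphi)\le|t|$ and $P_{10}(\varphi)\le1+|t|$. Hence $Q(\varphi)=P(\varphi)$ whenever
\begin{equation}\label{eq condition}
 e^\tau M_+\le qM_-^2.
\end{equation}
Suppose that \eqref{eq condition} holds for all $\tau\le\tau_0$, and that for some $0\le\tau_1<\tau_0$,
\begin{equation}\label{eq secant}
 (\tau_0-\tau_1)|\alpha|<\log M_-(\tau_0)-\log M_+(\tau_1).
\end{equation}
By \eqref{eq Mpm}, the convex function $P(t\cdot\Phi)-t\cdot\alpha$ is larger everywhere on the circle $\tau=\tau_0$ than at the point with $\tau=\tau_1$ in the direction of $\alpha$. It therefore attains its infimum inside that circle, and Theorem \ref{thm vp}(a) applies.

Now let $q=3$ and $w=e^{\tau/2}$. The three cosines have sum $0$ and sum of squares $3/2$. On $[-1,1]$, the function $c\mapsto e^{\tau c}$ lies above its quadratic Hermite interpolant with nodes $-1,\frac12,\frac12$, and below the one with nodes $1,-\frac12,-\frac12$. Thus
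\[
 3M_-=2w+w^{-2},\qquad 3M_+=w^2+2w^{-1}.
\]
Condition \eqref{eq condition} reads $w^4+2w\le4w^2+4w^{-1}+w^{-4}$. It holds for $w^2\le7/2$, because then $w^4\le\frac72w^2$ and $\frac12w^2+4w^{-1}\ge2\sqrt{2w}\ge2w$. Take $e^{\tau_0}=3.5$ and $e^{\tau_1}=1.69$. Then $\tau_0-\tau_1<0.729$, while the right side of \eqref{eq secant} exceeds $0.22$. So \eqref{eq secant} holds for $|\alpha|\le0.3$. The expansion at $\alpha=0$ follows from \eqref{eq legendre}, \eqref{eq Mpm} and $M_\pm=1+\tau^2/4+O(\tau^3)$.

As $q\to\infty$, both $M_\pm$ converge locally uniformly to $I_0(\tau)=\int_0^1e^{\tau\cos2\pi y}dy$. Moreover $(\log I_0)'(\tau)\to1$ as $\tau\to\infty$. Given $R<1$, fix $\tau_1<\tau_0$ for which the secant slope of $\log I_0$ exceeds $R$. Then \eqref{eq condition} and \eqref{eq secant} hold for $|\alpha|\le R$ and all large $q$. This proves Corollary \ref{cor fan}.

\subsection{Digits of equal parity}
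Let $(p,q)=(2,5)$. Let $\Phi=1$ if $x_1\equiv y_1\pmod2$, and $\Phi=0$ otherwise. Then $L_\Phi=[0,1]$. Bernoulli measures with uniform first marginal show that $D(0)$ and $D(1)$ are at least $1+\frac12\log_56>3/2$. By concavity, Theorem \ref{thm vp}(c) applies.

Using (E3) with $m=1$ to compute $P$, we obtain the whole spectrum. The set of $x$ whose $k$-th digits in bases $2$ and $5$ have equal parity for a set of $k$ of density $\alpha$ has dimension
\[
 \inf_{w>0}\Big\{\log_2\big((3w+2)^\rho+(2w+3)^\rho\big)-\alpha\log_5w\Big\}-1,\qquad 0\le\alpha\le1.
\]
At $\alpha=1$ this equals $\log_2(3^\rho+2^\rho)-1=0.562\ldots$.

\section{Preliminary Definitions and Lemmas}\label{sec prelim}

\subsection{Windows along a line}
Fix $u\ne0$. For $n\ge0$ put
\[
 n'=\lfloor\rho n\rfloor,\qquad u_n=uq^{n'}p^{-n}=uq^{-\{\rho n\}}.
\]
A \emph{window} is a pair of integers $(s,n)$ with $s\ge0$ and $n\ge1$. Its \emph{$p$-positions} are $s+1,\dots,s+n$, and its \emph{$q$-positions} are $s'+1,\dots,(s+n)'$. The number $r=(s+n)'-s'$ of $q$-positions satisfies
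\begin{equation}\label{eq r}
 r\le n,\qquad q^{-1}p^n\le q^r\le qp^n.
\end{equation}
Let $\W(s,n)=[p]^n\times[q]^r$ be the set of pairs $(\xi,\eta)$ of words on these positions. We identify $\xi$ with an integer in $[0,p^n)$ and $\eta$ with a residue modulo $q^r$. We write $I_\xi=[\xi p^{-n},(\xi+1)p^{-n})$. For $x\in[0,1)$ and an \emph{offset} $z\in\T$, define
\[
 w_{s,n}(x,z)=\big(\lfloor p^nx\rfloor,\ \lfloor q^r(u_sx+z)\rfloor\bmod q^r\big),
\]
and let $\W(s,n;z)$ be the set of values of $w_{s,n}(\cdot,z)$.

If $x=(\xi+\tilde x)p^{-n}\in I_\xi$, then $q^r(u_sx+z)=u_{s+n}\tilde x+u_{s+n}\xi+q^rz$. This has two consequences.
\begin{enumerate}
\item[(W1)] The word $w_{s,n+k}(x,z)$ is $w_{s,n}(x,z)$ followed by $w_{s+n,k}(\tilde x,\tilde z)$. The new offset $\tilde z=u_{s+n}\xi+q^rz$ depends on $x$ only through $\xi$.
\item[(W2)] Put $v(\xi)=\lfloor u_{s+n}\xi\rfloor\bmod q^r$ and $C_0=\lceil|u|\rceil+2$. The second component of $w_{s,n}(x,z)$ is $v(\xi)+\lfloor q^rz\rfloor+e$ for an integer $e$ with $|e|\le C_0$. If $\tilde x=0$ and $q^rz\in\Z$, then $e=0$.
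\end{enumerate}
In particular, the digits of $\mathbf d(x)$ in the window $(s,n)$ form the word $w_{s,n}(\{p^sx\},\tilde z)$, with an offset $\tilde z$ determined by $x_1,\dots,x_s$.

\subsection{Entropy}\label{sec entropy}
We use three standard facts.
\begin{enumerate}
\item[(E1)] Let $W$ take values in a finite set and $Y$ in a compact metric space. Then $H(W\mid Y)$ is upper semicontinuous in the joint law. Indeed, it is the infimum of $-\Ex\log k(W\mid Y)$ over continuous positive probability kernels $k$.
\item[(E2)] Let $(\omega_i,\Xi_i)_{i\ge0}$ be stationary, with $\Xi_i$ in a finite set and $\omega_{i+1}=\omega_i+\theta$ in $\T$. Since a rotation has zero entropy, the Abramov--Rohlin formula \cite{AR} gives $I(\omega_0;\Xi_0,\dots,\Xi_{L-1})=o(L)$ for the mutual information.
\item[(E3)] If $(\xi,\eta)\in[p]^m\times[q]^m$ has the law of the first $m$ symbols under $\mu\in\mathcal M$, then by subadditivity
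\[
 a(\mu)\le\frac{H(\xi)}{m\log p},\qquad b(\mu)\le\frac{H(\eta\mid\xi)}{m\log q}.
\]
Conversely, given any law of $(\xi,\eta)$, concatenate independent copies and average over $m$ shifts. This gives a measure $\mu\in\mathcal M$ for which both relations are equalities. If $F_m(\xi,\eta)$ is the maximum of $S_m\varphi$ on the cylinder of $(\xi,\eta)$, then in both situations $\int\varphi\,d\mu=\frac1m\Ex F_m+o(1)$, uniformly as $m\to\infty$.
\end{enumerate}

\subsection{Codes}
The upper estimates use the following objects.

\begin{definition}
Let $\kappa_1,\kappa_2\in[0,1]$. A \emph{$(\kappa_1,\kappa_2)$-code of order $m$} is a pair of rational-valued functions $f\ge\kappa_1$ on $[p]^m$ and $g\ge\kappa_2$ on $[p]^m\times[q]^m$ such that
\[
 \sum_\xi p^{-mf(\xi)}\le1,\qquad \sum_\eta q^{-mg(\xi,\eta)}\le1\quad\text{for every }\xi.
\]
\end{definition}

\begin{lemma}\label{lem code}
Let $\varphi:\Sigma\to\R$ be continuous, $\kappa_1,\kappa_2\in[0,1]$ and $\epsilon>0$. There is a $(\kappa_1,\kappa_2)$-code of some order $m$ such that, everywhere on $[p]^m\times[q]^m$,
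\[
 f+g+\frac{F_m}m\le\sup_{\mu\in\mathcal M}\Big\{\max(a(\mu),\kappa_1)+\max(b(\mu),\kappa_2)+\int\varphi\,d\mu\Big\}+\epsilon.
\]
\end{lemma}

Write $\xi[i]=\xi_{i+1}\cdots\xi_{i+m}$. For a code and words $\xi\in[p]^n$, $c\in[p]^r$, $\eta\in[q]^r$, put
\[
 \Gamma(\xi,\eta\mid c)=(pq)^{-2m}\prod_{i=0}^{n-m}p^{-f(\xi[i])}\prod_{i=0}^{r-m}q^{-g(c[i],\eta[i])}.
\]
Group the factors by the residue of $i$ modulo $m$. Each group involves disjoint subwords and leaves fewer than $2m$ letters uncovered. H\"older's inequality therefore gives
\begin{equation}\label{eq kraft}
 \sum_\xi\prod_ip^{-f(\xi[i])}\le p^{2m},\qquad \sum_\eta\prod_iq^{-g(c[i],\eta[i])}\le q^{2m}.
\end{equation}
Hence $\sum_{\xi,\eta}\Gamma(\xi,\eta\mid c)\le1$, even if $c$ depends on $\xi$.

\subsection{Templates}
The lower estimate prescribes digits block by block.

\begin{definition}
Let $k\in\{p,q\}$, $M\ge1$ and $0<a\le1$. A \emph{base $k$ template of type $(M,a)$} on a finite interval $I$ of positions is a covering of $I$ by consecutive disjoint blocks of length at most $M$. Each block $B$ comes with a set of at least $k^{a|B|}$ \emph{allowed} words in $[k]^B$, none of which is constant. A word on $I$ has an \emph{error} at each block contained in $I$ on which it is not allowed.

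An \emph{$(M,a,b)$-template} on a window consists of a base $p$ template of type $(M,a)$ on its $p$-positions and a base $q$ template of type $(M,b)$ on its $q$-positions.
\end{definition}

A template restricts to every subinterval, and there are at least $k^{a|I|}$ error-free words on $I$. If $I$ is cut into $J$ pieces, the product of the numbers of error-free words on the pieces is at most $k^{MJ}$ times the number on $I$.

\begin{lemma}\label{lem carry}
Let $\eta\in[q]^r$ be error-free for a base $q$ template. If $\tilde\eta-\eta$ is congruent modulo $q^r$ to a sum of at most $k$ terms $\pm q^i$ with $i\ge0$, then $\tilde\eta$ has at most $2k$ errors.
\end{lemma}

\begin{lemma}\label{lem concentration}
Let $Z\subset[q]^r$ have density $\theta>0$. The words at Hamming distance at least $k$ from $Z$ have density at most $\theta^{-1}e^{-k^2/r}$.
\end{lemma}

\begin{lemma}\label{lem carpet}
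Let $\mu\in\mathcal M$, $\alpha=\int\Phi\,d\mu$ and $0<\epsilon<\min(a(\mu),b(\mu))$. There are $m\ge1$, a set $\A\subset[p]^m$ and sets $\B(\xi)\subset[q]^m$ for $\xi\in[p]^m$, all free of constant words, such that
\[
 \#\A\ge p^{(a(\mu)-\epsilon)m},\qquad\#\B(\xi)\ge q^{(b(\mu)-\epsilon)m}.
\]
Moreover $|S_m\Phi-m\alpha|\le\epsilon m$ on the cylinder of $(\xi,\eta)$ whenever $\xi\in\A$ and $\eta\in\B(\xi)$.
\end{lemma}

\section{Proof of Main Results}\label{sec proofs}

\subsection{A uniform estimate on lines}
A \emph{weight of length $\ell$} is a function $\pi$ on some $\W(s,\ell)$ with
\begin{equation}\label{eq weight}
 0\le\pi\le p^{-\ell},\qquad\sum_w\pi(w)\le1.
\end{equation}
We split a word $w\in\W(s,J\ell)$ as $w_0\cdots w_{J-1}$, with $w_j\in\W(s+j\ell,\ell)$.

\begin{proposition}\label{prop uniform}
Let $\mathcal C$ be a finite set of weights of length $\ell$. For all sufficiently large $J$, all $s\ge0$, $z\in\T$, and all $\pi_0,\dots,\pi_{J-1}\in\mathcal C$ with $\pi_j$ defined on $\W(s+j\ell,\ell)$,
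\[
 \sum_{w\in\W(s,J\ell;z)}\ \prod_{j=0}^{J-1}p^\ell\pi_j(w_j)\le2^J.
\]
\end{proposition}

\begin{proof}
Suppose that the sum, call it $Z$, exceeds $2^J$ along a sequence of examples with $J\to\infty$.

\emph{Step 1. A stationary limit.} In each example choose $w$ at random, with probability proportional to its term in the sum. Put $\chi_j=-\log(p^\ell\pi_j(w_j))$. By \eqref{eq weight}, $\chi_j\ge0$, and it takes values in a fixed finite set. We have
\begin{equation}\label{eq gibbs}
 H(w)=\log Z+\sum_{j<J}\Ex\chi_j.
\end{equation}
Let $\omega_j=\{\rho(s+j\ell)\}\in[0,1]$. Let $z_j\in\T$ be the offset of the $j$-th window, which by (W1) is determined by $w_0,\dots,w_{j-1}$. Extend the sequence $(\omega_j,z_j,\pi_j,w_j)$ to $j\ge J$ by a fixed symbol, and shift it by an independent uniform index in $[0,J)$.

Along a subsequence, the resulting laws converge weakly to the law of a stationary process, which we again denote by $(\omega_i,z_i,\pi_i,w_i)_{i\ge0}$. It satisfies $\omega_{i+1}\equiv\omega_i+\rho\ell\pmod1$, so $\omega_0$ is uniformly distributed.

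For $L\ge1$ write
\[
 W=(w_0,\dots,w_{L-1}),\qquad\Pi=(\pi_0,\dots,\pi_{L-1}),\qquad Y=\big(\omega_0,z_0,(\pi_i)_{i\ge0}\big).
\]
The word $W$ codes a closed rectangle in $[0,1]^2$ with sides at most $qp^{-\ell L}$. This rectangle meets the set $\{y\equiv uq^{-\omega_0}x+z_0\bmod1\}$, since this is a closed condition which holds in the examples with probability $1-O(L/J)$. Hence the point $(X_1,X_2)$ coded by $w_0w_1\cdots$ almost surely satisfies
\begin{equation}\label{eq line}
 X_2\equiv uq^{-\omega_0}X_1+z_0\pmod1.
\end{equation}

In an example, once the shift index $j$ is given, $Y$ is a function of $w_0,\dots,w_{j-1}$. By the chain rule, the entropy of $W$ given $Y$ is therefore at least
\[
 \frac1J\sum_{j=0}^{J-L}H(w_j,\dots,w_{j+L-1}\mid w_0,\dots,w_{j-1})\ge\frac LJH(w)-O(L^2/J).
\]
By \eqref{eq gibbs} and (E1), the limit process satisfies
\begin{equation}\label{eq slice entropy}
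 H(W\mid Y)\ge L(\log2+\Ex\chi_0)\qquad\text{for every }L.
\end{equation}

\emph{Step 2. Two points on one line.} Let $(\tilde w_i)$ be a copy of $(w_i)$ which is conditionally independent of it given $Y$. Define $\tilde W$, $\tilde X$ and $\tilde\chi_i$ accordingly. Put
\[
 G=\{X_1\ne\tilde X_1\},\qquad h=\ell\log p,\qquad U=\lfloor p^{\ell L}\omega_0\rfloor.
\]
Then $H(U)=hL$, and (E2) gives
\begin{equation}\label{eq one point}
 H(U\mid W,\Pi)\ge hL-o(L).
\end{equation}
By \eqref{eq line}, $X_2-\tilde X_2-uq^{-\omega_0}(X_1-\tilde X_1)$ is an integer of absolute value at most $|u|+1$. So on the event $G_\delta=\{|X_1-\tilde X_1|\ge\delta\}$, the pair $(W,\tilde W)$ leaves only $O_\delta(1)$ possible values for $U$. Thus $H(U\mid W,\tilde W)\le(1-\Prob(G_\delta))hL+O_\delta(1)$. As $\delta>0$ is arbitrary,
\begin{equation}\label{eq two points}
 H(U\mid W,\tilde W)\le(1-\Prob(G))hL+o(L).
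\end{equation}
Both $U$ and $\Pi$ are functions of $Y$. Conditional independence and \eqref{eq slice entropy}--\eqref{eq two points} give
\begin{align}
 H(\tilde W\mid W,\Pi)&=H(U\mid W,\Pi)-H(U\mid W,\tilde W,\Pi)+H(\tilde W\mid U,W,\Pi)\notag\\
 &\ge\Prob(G)hL+L(\log2+\Ex\chi_0)-o(L).\label{eq lower entropy}
\end{align}

\emph{Step 3. The opposite bound.} Off $G$, the points $X$ and $\tilde X$ coincide in $\T^2$, so $W$ leaves at most nine possibilities for $\tilde W$. On $G$ we apply the Gibbs inequality with the sub-probability vector $\prod_{i<L}\pi_i$. Since $\tilde\chi_i\ge0$,
\[
 H(\tilde W\mid W,\Pi)\le\log18+\Ex\Big[1_G\sum_{i<L}(h+\tilde\chi_i)\Big]\le\log18+\Prob(G)hL+L\,\Ex\chi_0.
\]
For large $L$ this contradicts \eqref{eq lower entropy}.
\end{proof}

\subsection{Gluing along every line}

\begin{proposition}\label{prop gluing}
Let $M\ge1$, $a,b\in(0,1]$, $\beta=a+b-1>0$ and $\epsilon>0$. There are arbitrarily large $n$ with the following property. For every $s\ge0$, every $z\in\T$ and every $(M,a,b)$-template on $(s,n)$, there are at least $p^{(\beta-\epsilon)n}$ words $\xi\in[p]^n$ such that $w_{s,n}(x,z)$ has at most $\epsilon n$ errors for all $x\in I_\xi$.
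\end{proposition}

\begin{proof}
Fix $0<\delta<\min\{\beta,\epsilon/(4q+4)\}$.

\emph{Step 1. Most offsets.} We claim that there are arbitrarily large $L$ with the following property. For every window $(s,L)$ and every template on it, there are a set $\mathcal G\subset\Z/q^r\Z$ and sets $S(\zeta)\subset[p]^L$ for $\zeta\in\mathcal G$ such that
\begin{enumerate}
\item[(i)] the complement of $\mathcal G$ has density at most $e^{-\delta^2L/2}$;
\item[(ii)] $\#S(\zeta)\ge p^{(\beta-\delta)L}$;
\item[(iii)] if $\lfloor q^rz\rfloor=\zeta\in\mathcal G$, $\xi\in S(\zeta)$ and $x\in I_\xi$, then $w_{s,L}(x,z)$ has at most $2(q\delta L+C_0)$ errors.
\end{enumerate}

Choose $\ell$ with $p^{\beta\ell}\ge q$ and $2(pq)^M\le e^{\delta^2\ell/4}$, and let $L$ be a large multiple of $\ell$. Let $A\subset[p]^L$ and $B\subset[q]^r$ be the sets of error-free words, and put
\[
 N(\zeta)=\#\{\xi\in A:\ v(\xi)+\zeta\in B\}.
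\]
A subwindow of length $\ell$ has at least $p^{(a+b)\ell}/q\ge p^\ell$ error-free pairs, so the uniform distribution on them is a weight. Only finitely many weights arise in this way. By (W2), the pairs counted by $N(\zeta)$ belong to $\W(s,L;\zeta q^{-r})$. Proposition \ref{prop uniform} gives
\[
 N(\zeta)\le\big(2(pq)^M\big)^{L/\ell}p^{-L}\#A\,\#B\le e^{\delta^2L/4}p^{-L}\#A\,\#B.
\]
We have $\sum_\zeta N(\zeta)=\#A\,\#B$, and at least half of this sum comes from
\[
 Z=\{\zeta:\ N(\zeta)\ge\tfrac12q^{-r}\#A\,\#B\}.
\]
By \eqref{eq r}, for large $L$ the set $Z$ has density at least $e^{-\delta^2L/2}$, and $N\ge p^{\beta L}/(2q)\ge p^{(\beta-\delta)L}$ on $Z$.

Let $\mathcal G$ consist of the words within Hamming distance $\delta L$ of $Z$. Lemma \ref{lem concentration} and $r\le L$ give (i). For $\zeta\in\mathcal G$ pick a nearest $\zeta^*\in Z$, and let $S(\zeta)$ be the set counted by $N(\zeta^*)$. Then (ii) holds. In the situation of (iii), the second component of $w_{s,L}(x,z)$ differs from the error-free word $v(\xi)+\zeta^*$ by $\zeta-\zeta^*+e$. This difference is a sum of at most $q\delta L+C_0$ terms $\pm q^i$. Lemma \ref{lem carry} proves (iii).

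\emph{Step 2. Weights which detect bad offsets.} Put $C_1=2q^2(2C_0+1)$ and $K=e^{\delta^2L/2}$, so that $K\le p^L$. Fix $L$ as in Step 1 with $K^\delta\ge4C_1$ and $2C_0+2\le\epsilon L/2$.

For $\zeta\notin\mathcal G$ let $S(\zeta)=[p]^L$. Let $K(\zeta)=1$ on $\mathcal G$ and $K(\zeta)=K$ off $\mathcal G$. Define
\[
 \pi(\xi,\eta)=\frac1{2q^{r+1}(2C_0+1)}\sum_\zeta\sum_{|e|\le C_0}\frac{K(\zeta)}{\#S(\zeta)}\,1\big\{\xi\in S(\zeta),\ \eta=v(\xi)+\zeta+e\big\}.
\]
By (i), $\sum_\zeta K(\zeta)\le2q^r$, so $\sum\pi\le1$. For given $(\xi,\eta)$, each $e$ determines $\zeta$, and $K(\zeta)\le\#S(\zeta)$. Hence $\pi\le q^{-r-1}\le p^{-L}$. Thus $\pi$ is a weight of length $L$. It is determined by the data $r,v,\mathcal G,S$, which range over a finite set independent of $s$ and of the template.

\emph{Step 3. Every offset.} Let $n=JL$ with $J$ large, and fix $s$, $z$ and a template on $(s,n)$. Let $r_j,\mathcal G_j,S_j,K_j,\pi_j$ be the above data for the window $(s+jL,L)$. Choose $\xi=\xi_0\cdots\xi_{J-1}$ at random as follows. The words $\xi_0,\dots,\xi_{j-1}$ determine the offset $z_j$ of the $j$-th window. Put $\zeta_j=\lfloor q^{r_j}z_j\rfloor$, and take $\xi_j$ uniformly from $S_j(\zeta_j)$. Let $T$ be the number of $j<J$ with $\zeta_j\notin\mathcal G_j$.

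Let $w\in\W(s,n;z)$ be the word of the left endpoint of $I_\xi$. Different $\xi$ give different $w$. By (W2) and \eqref{eq r},
\[
 p^L\pi_j(w_j)\ge\frac{K_j(\zeta_j)}{C_1\,\#S_j(\zeta_j)}.
\]
Multiplying over $j$, summing over $\xi$ and using Proposition \ref{prop uniform}, we get $\Ex K^T\le(2C_1)^J$. Therefore
\[
 \Prob(T\ge\delta J)\le(2C_1K^{-\delta})^J\le\tfrac12.
\]
Each $\xi$ has probability at most $p^{-(\beta-\delta)n}$. So at least $\frac12p^{(\beta-\delta)n}\ge p^{(\beta-\epsilon)n}$ words $\xi$ have $T<\delta J$.

Take such a $\xi$ and any $x\in I_\xi$. The windows with $\zeta_j\notin\mathcal G_j$ contain at most $2\delta n$ errors. By (iii), the other windows contain at most $2J(q\delta L+C_0)$ errors. At most $2J$ blocks straddle two windows. The total is at most $\epsilon n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm bounds}}

\subsubsection{Upper estimate}\label{sec upper}
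Fix $t\in\R^d$ and $\epsilon>0$, and put $\varphi=t\cdot\Phi$. Both $P_{10}(\varphi)$ and $P_{01}(\varphi)$ lie between $P_{00}(\varphi)$ and $1+P_{00}(\varphi)$. Hence
\[
 \kappa=\tfrac12\big(1+P_{10}(\varphi)-P_{01}(\varphi)\big)\in[0,1].
\]
For $(\kappa_1,\kappa_2)=(\kappa,1-\kappa)$, the supremum in Lemma \ref{lem code} equals
\[
 \max\{P_{11},\ P_{10}+1-\kappa,\ P_{01}+\kappa,\ 1+P_{00}\}=Q(\varphi).
\]
Let $(f,g)$ be a code of order $m$ given by that lemma. Write $f_i(x)$ and $g_i(x)$ for its values on the symbols of $\mathbf d(x)$ in positions $i+1,\dots,i+m$. Define
\[
 \Lambda_n(x)=\sum_{i<n}f_i(x)+\frac1\rho\sum_{i<n'}g_i(x),\qquad Z_n=\sum_{\xi\in[p]^n}\ \sup_{x\in I_\xi}p^{\,n-\Lambda_n(x)}.
\]

\emph{Step 1. We show that $Z_n\le e^{o(n)}$.} Fix $\ell$. For a window $(s,\ell)$ and $c\in[p]^r$, the function $\Gamma(\cdot\mid c)$ is a weight. Indeed, its sum is at most one, and by \eqref{eq r},
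\[
 \Gamma\le(pq)^{-2m}p^{-\kappa(\ell-m)}q^{-(1-\kappa)(r-m)}\le p^{-\ell}.
\]
Take $J$ from Proposition \ref{prop uniform} for this finite family. Choose $s_0$ with $(s+J\ell)'\le s$ for all $s\ge s_0$.

Let $n=s_0+kJ\ell$, and cut $(s_0,n]$ into windows of length $\ell$. Let $w_j$ be the word of $\mathbf d(x)$ in the $j$-th window. Let $c_j$ be formed by the base $p$ digits $x_i$ for which $i$ is a $q$-position of that window. Since $f,g\ge0$ and $p^{1/\rho}=q$,
\[
 p^{\,n-\Lambda_n(x)}\le p^{s_0}\prod_{j<kJ}(pq)^{2m}p^\ell\,\Gamma(w_j\mid c_j).
\]
Collect the windows into $k$ consecutive groups of $J$. For the group starting at $s$, the offset and all the words $c_j$ are determined by $x_1,\dots,x_s$. So Proposition \ref{prop uniform} applies to the groups one at a time, starting with the last. We obtain
\[
 Z_n\le p^{2s_0}\big(2(pq)^{2m}\big)^{n/\ell}.
\]
Also $Z_{n+1}\le p^2Z_n$ for every $n$. Since $\ell$ is arbitrary, the claim follows.

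\emph{Step 2. Covering the level set.} Put $\theta=Q(\varphi)-t\cdot\alpha+\epsilon$. For $x\in E_{u,z}(\alpha)$, Lemma \ref{lem code} gives
\[
 \limsup_{n\to\infty}\frac1n\sum_{i<n}\big(f_i(x)+g_i(x)\big)\le\theta.
\]
Put $\bar g_n=\frac1n\sum_{i<n}g_i(x)$. Then
\[
 \frac{\Lambda_n(x)}n=\frac1n\sum_{i<n}\big(f_i(x)+g_i(x)\big)+\bar g_{n'}-\bar g_n+o(1).
\]
As in McMullen \cite{McM}, we have $\liminf(\bar g_{n'}-\bar g_n)\le0$. Otherwise, iterating $n\mapsto n'$ would contradict the boundedness of $\bar g_n$. Hence $\Lambda_n(x)\le(\theta+\epsilon)n$ for infinitely many $n$.

The number of intervals $I_\xi$ of level $n$ containing a point with $\Lambda_n\le(\theta+\epsilon)n$ is at most $Z_np^{(\theta+\epsilon-1)n}$. By Step 1, $\dim_HE_{u,z}(\alpha)\le\theta+\epsilon-1$. Letting $\epsilon\to0$ and taking the infimum over $t$ proves the upper bound.

\subsubsection{Lower estimate}
We may assume that $\beta=D(\alpha)-1>0$. Let $\mu$ attain $D(\alpha)$, and write $a=a(\mu)$, $b=b(\mu)$. Both are at least $\beta$.

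\emph{Step 1. Choice of parameters.} Let $\epsilon_k\downarrow0$ with $\epsilon_1<\beta/3$. Lemma \ref{lem carpet}, applied with $\epsilon_k$, gives $m_k$, $\A_k$ and $\B_k(\cdot)$. Put $M_k=\max_{i\le k}m_i$ and $n_1=1$. For $k\ge2$, take $n_k\ge kM_k$ from Proposition \ref{prop gluing}, applied to templates of type $(M_k,a-\epsilon_{k-1},b-\epsilon_{k-1})$ with tolerance $\epsilon_k/M_k$.

Next choose $0=N_0<N_1<\cdots$ such that $m_kn_k$ divides $N_k-N_{k-1}$, and
\begin{equation}\label{eq Nk}
 N_k\ge kn_{k+1},\qquad N_k'\ge N_{k-1},\qquad(s+n_{k+1})'+M_{k+1}\le s\quad\text{for all }s\ge N_k.
\end{equation}
Call $(N_{k-1},N_k]$ the $k$-th stage. Divide it into blocks of length $m_k$, and separately into windows of length $n_k$.

\emph{Step 2. Construction of the Moran set.} Fix the first $N_1$ base $p$ digits of $x$ arbitrarily. Suppose that $x_1,\dots,x_s$ have been chosen, where $(s,n_k)$ is a window of stage $k\ge2$. These digits determine the offset of the window.

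On the blocks covering its $p$-positions, allow the words of $\A_k$. By \eqref{eq Nk}, each block covering one of its $q$-positions belongs to a stage $i\in\{k-1,k\}$ and lies in $[1,s]$. The base $p$ word $\xi$ of $x$ on such a block is therefore already known. On that block, allow the base $q$ words of $\B_i(\xi)$.

This defines an $(M_k,a-\epsilon_{k-1},b-\epsilon_{k-1})$-template. Proposition \ref{prop gluing} provides at least $p^{(\beta-3\epsilon_{k-1})n_k}$ choices for the next $n_k$ digits. With any of them, the window contains at most $\epsilon_kn_k/M_k$ errors, whatever the later digits are.

Let $\nu$ be the law of $x$ when every choice is made uniformly. Since $n_{k+1}=o(N_k)$, every interval $I_\xi$ of level $n$ has $\nu(I_\xi)\le p^{-\beta n+o(n)}$, uniformly in $\xi$. Let $\mathfrak X$ be the set of points constructed, with the $p$-adic rationals removed. Then $\nu(\mathfrak X)=1$, and the mass distribution principle gives $\dim_H\mathfrak X\ge\beta$.

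\emph{Step 3. The set $\mathfrak X$ lies in the level set.} Let $x\in\mathfrak X$. Call a block of stage $k$ \emph{correct} if the word $(\xi,\eta)$ of $\mathbf d(x)$ on it has $\xi\in\A_k$ and $\eta\in\B_k(\xi)$. The part of the Birkhoff sum belonging to a correct block is within $\epsilon_km_k$ of $m_k\alpha$.

With finitely many exceptions, an incorrect block is an error in some window, or it straddles an end of the $p$-positions or the $q$-positions of some window. A window of stage $k$ accounts in this way for blocks of total length at most $\epsilon_kn_k+4M_k=o(n_k)$. By \eqref{eq Nk}, the windows which account for blocks in $[1,n]$ have total length $O(n)$. So the incorrect blocks cover $o(n)$ positions in $[1,n]$. The block containing $n$ also has length $o(n)$.

Therefore $S_n\Phi(\mathbf d(x))=n\alpha+o(n)$, and $\mathfrak X\subset E_{u,z}(\alpha)$. This finishes the proof of Theorem \ref{thm bounds}.

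\subsection{Proof of Theorem \ref{thm vp}}
Case (a) follows from Theorem \ref{thm bounds} and \eqref{eq legendre}. For the other two cases, note that $P_{10},P_{01}\le1+P_{00}$. Hence
\begin{equation}\label{eq three halves}
 P(\varphi)\ge\tfrac32+P_{00}(\varphi)\quad\text{implies}\quad Q(\varphi)=P(\varphi).
\end{equation}

In case (c), given $t$, let $\alpha^*$ maximize $t\cdot\alpha$ over $L_\Phi$. Then
\[
 P(t\cdot\Phi)\ge D(\alpha^*)+t\cdot\alpha^*\ge\tfrac32+P_{00}(t\cdot\Phi).
\]
So $Q(t\cdot\Phi)=P(t\cdot\Phi)$ for every $t$, and the two bounds of Theorem \ref{thm bounds} agree.

In case (b), let $\bar\alpha=\int\Phi\,d\lambda$, and let $V$ be the linear span of $L_\Phi-\bar\alpha$. For $\alpha\in L_\Phi$, the function $\psi_\alpha(t)=P(t\cdot\Phi)-t\cdot\alpha$ depends only on the orthogonal projection of $t$ to $V$, and $\psi_\alpha(0)=2$. Since $P(t\cdot\Phi)\ge2+t\cdot\bar\alpha$, the hypothesis of \eqref{eq three halves} holds on some ball $|t|\le t_0$.

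Let $t\in V\setminus\{0\}$. The H\"older function $t\cdot\Phi$ is not cohomologous to a constant, so $\lambda$ is not the equilibrium state of $(\log p)\,t\cdot\Phi$ \cite[Chapter 1]{Bo}. Every $\mu\in\mathcal M$ satisfies
\[
 a(\mu)+b(\mu)\ge2-\frac{\log(pq)-h(\mu)}{\log p}.
\]
Applying this to that equilibrium state gives $\psi_{\bar\alpha}(t)>2$.

By compactness, $\psi_\alpha>2$ on the sphere of radius $t_0$ in $V$ for all $\alpha$ near $\bar\alpha$. By convexity, $\psi_\alpha$ attains its infimum inside this sphere, and case (a) applies.

\subsection{Proof of Theorem \ref{thm ae}}
The lower bound is part of Theorem \ref{thm bounds}. For the upper bound, fix a $(0,0)$-code of order $m$ and an integer $R\ge2$. Define $\Lambda_n$ as in Section \ref{sec upper}. Let $Z_n^R(u)$ be the part of $Z_n$ coming from the intervals $I_\xi\subset[1/R,1)$. Then
\[
 Z_n^R(u)\le(pq)^{2m}p^n\sum_{\substack{(\xi,\eta)\in\W(0,n;z)\\ \xi p^{-n}\ge1/R}}\Gamma(\xi,\eta\mid\xi_1\cdots\xi_{n'}).
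\]
If $|u|\le R$ and $(\xi,\eta)$ occurs in this sum, then $u\xi p^{-n}+z$ lies within $(R+q)p^{-n}$ of $\eta q^{-n'}$ modulo one. For a given pair, the set of such $u$ has measure $O_R(p^{-n})$. By \eqref{eq kraft}, the integral of the right side over $[-R,R]$ is bounded in $n$. The Borel--Cantelli lemma shows that, for almost every $u\in[-R,R]$, we have $Z_n^R(u)\le n^2$ for all large $n$.

There are countably many codes and values of $R$. So this holds for all of them outside a single null set of slopes. Fix $u\ne0$ outside this set.

Given $\Phi$, $\alpha$, $t$ and $\epsilon$, apply Lemma \ref{lem code} with $\kappa_1=\kappa_2=0$. Step 2 of Section \ref{sec upper} now applies to $E_{u,z}(\alpha)\cap(1/R,1)$ for every $R\ge\max(2,|u|)$, with $\theta=P(t\cdot\Phi)-t\cdot\alpha+\epsilon$. It shows that every point of this set lies, for infinitely many $n$, in a family of at most $n^2p^{(\theta+\epsilon-1)n}$ intervals of length $p^{-n}$.

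By \eqref{eq legendre}, $\theta+\epsilon$ can be taken arbitrarily close to $D(\alpha)$. If $D(\alpha)\ge1$, this gives $\dim_HE_{u,z}(\alpha)\le D(\alpha)-1$. If $D(\alpha)<1$, the families are eventually empty, and so is $E_{u,z}(\alpha)$.

\section{Proof of Lemmas}\label{sec lemmas}

\begin{proof}[Proof of Lemma \ref{lem code}]
For integers $c$ and $e\ge0$, put
\[
 B(\xi,c)=\{\eta:\lfloor F_m(\xi,\eta)\rfloor=c\},\qquad A(c,e)=\{\xi:\ q^e\le\#B(\xi,c)<q^{e+1}\}.
\]
The number $T$ of pairs $(c,e)$ with $A(c,e)\ne\emptyset$ is $O(m^2)$. Each $(\xi,\eta)$ determines one pair $(c,e)$ with $\eta\in B(\xi,c)$ and $\xi\in A(c,e)$. With this pair, define
\[
 g(\xi,\eta)=\max\Big(\kappa_2,\frac{e+1}m\Big)+\frac{\log_2T}m.
\]
Also define
\[
 f(\xi)=\max\Big(\kappa_1,\min_{A(c,e)\ni\xi}\frac{\log_p\#A(c,e)}m\Big)+\frac{\log_2T}m.
\]
For fixed $\xi$, each set $B(\xi,c)$ contributes at most $1/T$ to $\sum_\eta q^{-mg}$. Similarly, the words $\xi$ whose minimum is attained at a given $(c,e)$ contribute at most $1/T$ to $\sum_\xi p^{-mf}$. So both sums are at most one.

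Given a pair $(c,e)$, choose $\xi$ uniformly in $A(c,e)$ and then $\eta$ uniformly in $B(\xi,c)$. By (E3), we obtain $\mu\in\mathcal M$ with
\[
 a(\mu)=\frac{\log_p\#A(c,e)}m,\qquad b(\mu)\ge\frac em,\qquad\int\varphi\,d\mu\ge\frac cm-o(1).
\]
This gives the required inequality with an error $o(1)$, uniformly in $(\xi,\eta)$. Take $m$ large, and round $f$ and $g$ up slightly to rational values.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem carry}]
In a shortest representation of $\tilde\eta-\eta$, no term occurs $q$ times and no two terms cancel. So $\tilde\eta-\eta\equiv\sum_{i<r}c_iq^i$ with $|c_i|\le q-1$ and at most $k$ nonzero $c_i$. Add this to $\eta$ digit by digit, starting from the least significant digit. All carries lie in $\{-1,0,1\}$.

Mark the blocks containing a position with $c_i\ne0$. An unmarked complete block emits no carry, because $\eta$ is not constant on it. The least significant block, complete or not, emits no carry if it is unmarked. So a complete block changes only if it or its less significant neighbour is marked. At most $2k$ blocks have this property.
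\end{proof}

\begin{proof}[Proof of Lemma \ref{lem concentration}]
Let $\Delta$ be the Hamming distance from a uniform random word to $Z$, and let $\bar\Delta=\Ex\Delta$. The bounded differences inequality \cite{McD} states that each of $\Prob(\Delta\ge\bar\Delta+y)$ and $\Prob(\Delta\le\bar\Delta-y)$ is at most $e^{-2y^2/r}$ for $y\ge0$. Thus $\theta\le e^{-2\bar\Delta^2/r}$, which settles the case $k\le\bar\Delta$. If $k>\bar\Delta$, then
\[
 \theta\,\Prob(\Delta\ge k)\le e^{-2(\bar\Delta^2+(k-\bar\Delta)^2)/r}\le e^{-k^2/r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem carpet}]
Choose $n$ such that $S_n\Phi$ varies by at most $\epsilon n/3$ on each cylinder of length $n$. Let $\mathbf p_N$ be probability vectors on $[p]^n\times[q]^n$ with entries in $N^{-1}\Z$, converging as $N\to\infty$ to the law of the first $n$ symbols under $\mu$. Put $m=nN$, and view a word of length $m$ as $N$ words of length $n$.

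Let $\A$ consist of the $\xi$ whose empirical distribution is the first marginal of $\mathbf p_N$. For $\xi\in\A$, let $\B(\xi)$ consist of the $\eta$ for which $(\xi,\eta)$ has empirical distribution $\mathbf p_N$. By Stirling's formula and (E3),
\[
 \#\A\ge p^{a(\mu)m-o(m)},\qquad\#\B(\xi)\ge q^{b(\mu)m-o(m)}.
\]
On the cylinder of any such pair, $|S_m\Phi-m\alpha|\le2\epsilon m/3+o(m)$. For large $N$ all the required bounds hold, even after the constant words are deleted. Finally, fix $\xi_0\in\A$ and put $\B(\xi)=\B(\xi_0)$ for $\xi\notin\A$.
\end{proof}

\end{document}
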